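\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\oY}{\overline Y}
\DeclareMathOperator{\rt}{root}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\PD}{PD}

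\begin{document}

\title{The integral cohomology ring of real De~Concini-Procesi models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains expressed the homology of a real De Concini-Procesi model, modulo
$2$-torsion, through a poset of even-dimensional subspaces, and asserted
that this description respects the natural maps between such models, and
hence cup products. We determine all of these maps over $\Z$, with no
torsion discarded. This gives the cohomology ring of every real
De Concini-Procesi model, with arbitrary coefficients. The answer contains
a term absent from Rains's formula: classes attached to two subspaces with
nonzero intersection multiply by way of an Euler cocycle on the complex of
nested sets, which in the first case is a Maslov index. This term can be
nonzero even rationally, so the multiplicative part of his theorem fails
for general building sets. His ring is the correct one, modulo
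$2$-torsion, for maximal building sets and for Coxeter arrangements.
\end{abstract}

\tableofcontents

\section{Introduction}

The main theorem of Rains \cite[Theorem 3.7]{R} concerns the real locus
$\oY_\G$ of the wonderful model \cite{DCP} of a real building set $\G$. It
extends the calculation of \cite{EHKR} for the moduli space
$\overline{M_{0,n}}(\R)$. The homology of $\oY_\G$ splits into summands
indexed by the flats $A$ of $\G$, and Rains identifies
$2H_*(\oY_\G;\Z)[A]$ with the cohomology of the interval $[0,A]$ in the
poset of direct sums of even-dimensional elements of $\G$. The theorem also
states that this identification commutes with a large family of ``operad
maps'' between models, among them the diagonal. For cup products this means
that, modulo $2$-torsion, classes in the summands $A$ and $B$ multiply by a
shuffle product if $A\cap B=0$, and to zero otherwise. The same rule holds
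for complements of complex arrangements \cite{DGM,dLS}.

The additive half of this theorem has since been completed by Liu and Peng
\cite{LP}, who obtain an integral chain complex for $\oY_\G$ from a
computation in $\mathbb A^1$-homology. The ring with coefficients in $\F_2$
is also known, being the Chow ring modulo $2$ (see \cite[\S6]{R} and
\cite{KR}). As far as we know, the integral ring has been found only for
special families, such as the moduli spaces \cite{EHKR} and real toric
varieties \cite{Franz}. In the present paper we determine it for every real
building set. More precisely, Theorem \ref{thm:main} computes every operad
map as a morphism in the derived category of abelian groups, so that it
applies to any coefficients. Corollary \ref{cor:ring} spells out the
integral cup product.

One would expect the result to reduce to Rains's formula modulo
$2$-torsion, but it does not. When $A\cap B\ne0$, the product is governed
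by the Euler class of an excess bundle with fibre $A\cap B$. Although this
bundle is built from a single vector space, it is twisted along the
boundary divisors, and its Euler class need not be torsion. We represent
the class by an explicit cocycle on nested sets. If $\dim(A\cap B)=2$, the
cocycle records the cyclic order of triples of lines in that plane; in
other words, it is the Maslov index. In Section \ref{sec:examples} we give
a map from a $3$-manifold to a $5$-manifold which is nonzero on
$H_3(-;\Q)$, though the formula of \cite{R} makes it zero. We also give a
model whose rational cohomology ring is not even abstractly isomorphic to
the ring described there. The error is confined to Section 7 of \cite{R}.
The additive statement is unaffected, and we use it.

Our method is to map $\oY_\G$ to the Davis-Januszkiewicz space \cite{DJ}
of the nested set complex. Under Poincar\'e duality, Rains's homology
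classes are pulled back from twisted cohomology classes on that space. The
cochain complexes there, and the relevant part of their product, are
familiar from the work of Choi and Park \cite{CP} and of Franz \cite{Franz}
on real toric spaces. The idea of recovering integral information from a
complex with doubled differential and the Bockstein comes from \cite{R};
see also \cite{CC}. The new geometric input is that, after a change of
building sets, one model is cut out of another by a section of a bundle
which is also pulled back from the Davis-Januszkiewicz space. We then push
the unwanted part of the zero locus into a half-space, in the spirit of the
general position arguments of \cite{dLS}.

The plan of the paper is as follows. Section \ref{sec:models} recalls the
models and reduces all operad maps to three elementary kinds. Section
\ref{sec:forests} introduces the Euler cocycle and states the main theorem.
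Section \ref{sec:blowup} draws two consequences from the blow-up sequence.
The universal space and the excess bundle are the subjects of Sections
\ref{sec:cells} and \ref{sec:excess}, and the proof is completed in Section
\ref{sec:operadic}. Section \ref{sec:examples} contains the two
counterexamples, and Section \ref{sec:further} says what remains open.

Notational conventions: Vector spaces are real and finite-dimensional, and
a variety is identified with its real locus. As in \cite{R}, $2$-torsion
means the subgroup killed by $2$. We write $\beta$ and $\tilde\beta$ for
the mod $2$ and integral Bockstein maps. A bar over a class or a morphism
denotes its effect in mod $2$ (co)homology. Numbered references to \cite{R}
are to the version of December 2009.

\section{De Concini-Procesi models}\label{sec:models}

Let $\G$ be a finite set of nonzero subspaces of $V^*$. A \emph{flat} is a
sum of elements of $\G$, possibly the empty sum. One calls $\G$ a
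\emph{building set} if each flat is the direct sum of the maximal elements
of $\G$ that it contains; these are its \emph{components}. A \emph{forest}
(or nested set) is a subset $F\subset\G$ in which any pairwise incomparable
nodes are the components of their sum. The sum of all nodes is $\rt(F)$,
and the largest flat is $\rt(\G)$. A flat $B$ determines building sets
$\G|_B=\{G:G\subset B\}$ and $\G/B=\{(G+B)/B:G\not\subset B\}$, on
$V/B^\perp$ and $B^\perp$ respectively.

Put $\P_G=\P(V/G^\perp)$. Let $Y_\G$ be the closure of
$V\setminus\bigcup G^\perp$ in $V\times\prod_G\P_G$, let $\oY_\G$ be its
image in $\prod_G\P_G$, and denote the projections by $p:Y_\G\to V$ and
$\rho_G:Y_\G\to\P_G$. We use the following facts from \cite{DCP}. The space
$Y_\G$ is a vector bundle over the closed connected manifold $\oY_\G$. The
complement of $V\setminus\bigcup G^\perp$ in $Y_\G$ is a union of smooth
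hypersurfaces $D_G$ with normal crossings, and $D_F=\bigcap_{G\in F}D_G$ is
nonempty just when $F$ is a forest. The functions in $G$ generate the ideal
of the divisor $\sum_{H\supset G}D_H$. If $\rt(\G)=V^*$, then
$\oY_\G=p^{-1}(0)$ is the intersection of the $D_G$ over the components $G$
of $V^*$.

We also need the local coordinates of \cite{DCP}. Suppose $y$ lies on
exactly those $D_G$ with $G\in F$. Take a basis of $V^*$ containing a basis
of each node, and for each $G\in F$ mark a basis element in $G$ that does
not vanish at $\rho_G(y)$. Then there are coordinates $u_G$ ($G\in F$) and
$u_b$ ($b$ unmarked) near $y$, with $D_G=\{u_G=0\}$, such that
\begin{equation}\label{eq:coords}
b\circ p=u_b\prod_{G\in F,\ b\in G}u_G
\end{equation}
for every basis element $b$. Here $u_b=1$ if $b$ is marked. In particular,
the Jacobian of $p$ is $\pm\prod u_G^{\dim G-1}$.

A linear map $f:V\to V'$ is a \emph{morphism} $\G\to\G'$ if $f^*G'\in\G$
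for all $G'\in\G'$. It induces maps $\phi_f$ on both kinds of model,
through the inclusions $\P_{f^*G'}\subset\P_{G'}$. Examples are the
identity $\iota:\G\to\G'$ when $\G\supset\G'$, and the diagonal
$\Delta:\G\to\G\oplus\G$, which induces the diagonal of $\oY_\G$. For a
flat $B$ there is also a map
\[
\phi_B:\oY_{\G|_B}\times\oY_{\G/B}\to\oY_\G,
\]
which takes the coordinate $\rho_G$ from the first factor if $G\subset B$
and from the second otherwise. The \emph{operad maps} of
\cite[Theorem 2.5]{R} are the composites $\phi_B\circ(1\times\phi_f)$.

The projection $\pi_B:\oY_\G\to\oY_{\G|_B}$ has sections $s_B=\phi_B(-,q)$,
and the maps $s_B\pi_B$ are commuting idempotents up to homotopy
\cite[Corollary 2.8]{R}. In the derived category $D(\Z)$ we therefore have
\[
C_*(Y_\G)\cong C_*(\oY_\G)=\bigoplus_A C[A],
\]
where $A$ runs over the flats and $s_B\pi_B$ projects onto the summands
with $A\subset B$. The summand $C[A]$ depends only on $\G|_A$. We write it
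as $C_\G[A]$ when necessary, with the value $0$ if $A$ is not a flat.
Adding lines to a building set, or removing them, changes neither $\oY_\G$
nor its nonzero summands, and we do so freely.

Modulo $2$ all of this is explicit. By \cite[\S5]{DCP} and \cite{Kr} (see
\cite[\S6]{R} or \cite{KR}), the ring $H^*(\oY_\G;\F_2)$ is generated by
the classes $x_G$ of the $D_G$. With $h_G=\sum_{H\supset G}x_H$, the
relations are the monomials not supported on forests and
\begin{equation}\label{eq:relations}
h_G^{\dim G-\dim\rt(F)}\prod_{H\in F}x_H=0,
\end{equation}
for forests $F$ of proper subspaces of $G$. The class $h_G$ is pulled back
from $\P_G$. Hence $\beta h_G=h_G^2$, the summand $[A]$ is spanned by the
monomials in the $h_G$ whose subscripts add up to $A$, and an operad map
acts by substitution of variables.

\begin{lem}\label{lem:component}
For a morphism $f$, the component $C[A]\to C[A']$ of $\phi_f$ vanishes
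unless $A=f^*A'$. In that case it agrees with the component of the
restricted morphism $\G|_A\to\G'|_{A'}$.
\end{lem}

\begin{proof}
For a flat $B$ of $\G$, let $B^+$ be the largest flat of $\G'$ with
$f^*B^+\subset B$. Comparison of coordinates gives
$\phi_fs_B\pi_B=s_{B^+}\pi_{B^+}\phi_f$ for suitable base points. So the
component can be nonzero only if the conditions $A\subset B$ and
$f^*A'\subset B$ are equivalent for all $B$. The last claim holds because
$\pi_{A'}\phi_f$ is $\pi_A$ followed by the restricted map.
\end{proof}

Call a morphism \emph{tight} if $\G=f^*\G'$ and every flat of $\G'$ whose
image lies in $\G$ belongs to $\G'$. The following factorization appears in
\cite[\S2]{R}.

\begin{lem}\label{lem:tight}
Given a morphism $f:\G\to\G'$, let $\G_2$ be the set of flats of $\G'$
whose image lies in $\G$, and let $\G_1=f^*\G_2$. These are building sets,
and $f$ factors as
\[
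\G\xrightarrow{\ \iota\ }\G_1\xrightarrow{\ f\ }\G_2
\xrightarrow{\ \iota\ }\G'
\]
with tight middle arrow. For a tight morphism, $f^*$ takes the components
of any flat bijectively to those of its image.
\end{lem}

\begin{proof}
Let $B$ be a flat of $\G'$, and let $G_1,\dots,G_k$ be the components of
$f^*B$. Each component of $B$ maps into exactly one $G_i$; let $B_i$ be the
sum of those which map into $G_i$. Then $B=\bigoplus B_i$ and
$f^*B_i=G_i$, so $B_i\in\G_2$ and $G_i\in\G_1$. An element of $\G_2$
contained in $B$ maps into a single $G_i$. It is a sum of elements of
$\G'$, each lying in a component of $B$, so it is contained in $B_i$. Thus
the $B_i$ and the $G_i$ are the components for $\G_2$ and $\G_1$. If $f$ is
tight, then $\G_2=\G'$.
\end{proof}

In particular, for a tight morphism $f^*$ takes forests to forests, and
$N=\ker f^*$ satisfies
\begin{equation}\label{eq:split}
N\cap B=\bigoplus_i\,(N\cap B_i)
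\end{equation}
for every flat $B$ with components $B_i$.

\begin{lem}\label{lem:reduce}
Every component of an operad map is obtained, by composition, addition and
tensoring with identity maps, from components of the maps $\phi_\iota$,
components of tight morphisms, and the restrictions of the maps $\phi_B$ to
$C[B]\otimes C[A/B]$.
\end{lem}

\begin{proof}
Morphisms are covered by Lemma \ref{lem:tight}. It remains to consider
$\phi_B$ on the summands $C[B']\otimes C[A/B]$ with $B'\subset B$. Write
$j_B=\phi_B(q,-):\oY_{\G/B}\to\oY_\G$. For suitable base points,
\[
\phi_B\circ(s_{B'}\times1)=\phi_{B'}\circ(1\times j_{B/B'}),
\]
so it suffices to show that each $j_B$ is homotopic to a composite of maps
induced by morphisms. Take a minimal element of $\G|_B$ and a generic line
$H$ in it. By \cite[Lemma 2.2]{R} we may adjoin $H$ to $\G$. Then
$j_B\simeq j_H\circ j_{B/H}$, and $j_H$ is induced by the morphism
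$\G/H\to\G\setminus\{H\}$. Now use induction on $\dim B$.
\end{proof}

\section{Forest complexes and Euler cocycles}\label{sec:forests}

Let $\Lambda$ be the exterior algebra over $\Z$ on the set $\G$, modulo the
monomials which are not forests. Let $I\subset\G$, and let $\Phi$ be a
family of forests closed under enlargement. We write $\Lambda_\Phi(I)$ for
the span of the forests in $\Phi$ with all nodes in $I$. It is a complex
under left multiplication $d$ by $\sum_{G\in I}G$. For $z\in\Lambda$, we
write $z|_I$ for the result of discarding the forests not contained in $I$.

A forest is \emph{even} if its nodes have even dimension. For a flat $A$,
let $W_A$ be the complex spanned by the even forests with root $A$,
tensored with the orientation module $\ori(A)$. A forest $F$ is given
homological degree $\dim A-|F|$. By \cite[Theorem 3.2]{R}, $H_*(W_A)$ is
the poset cohomology group in Rains's theorem. Let $M_A$ be the same
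complex with differential $2d$.

We recall Rains's map $\mu:M_A\to C[A]$. Restricting to $A$, assume that
$A=V^*$ and choose an orientation. By \eqref{eq:coords}, this orients
$Y_\G$ away from the $D_G$ with $\dim G$ even, and the orientation changes
sign across each of these. For an even forest $F=G_1\cdots G_k$, orient the
open part of $D_F$ as an iterated boundary of any adjacent orthant, taken
first along $D_{G_k}$, then along $D_{G_{k-1}}$, and so on. This gives a
compact chain $\mu(F)$, with $\partial\mu(F)=2\mu(dF)$. That relation
determines $\mu$ from its value on the forest of components of $A$, so
$\mu$ is the map of \cite[Theorem 5.5]{R}.

Two kinds of map between forest complexes are defined in \cite{R}. For
$\G\supset\G'$, order an even $\G$-forest $F$ so that each node comes after
those it contains. If its partial sums are those of a similarly ordered
even $\G'$-forest $F'$, put $E_\iota F=F'$; otherwise put $E_\iota F=0$.
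Thus $E_\iota$ is the transpose of a subdivision map. Next,
$E_B:W_B\otimes W_{A/B}\to W_A$ concatenates two forests, after lifting
each node $H/B$ of the second to the component of $H$ not contained in $B$.

\begin{prop}[{\cite[\S5]{R}}]\label{prop:rains}
The map $\mu:M_A\to C[A]$ is an isomorphism after inverting $2$. It is
compatible with products of models, and satisfies
$\phi_\iota\mu=\mu E_\iota$ and $\phi_B(\mu\otimes\mu)=\mu E_B$.
\end{prop}

We now define the corresponding data for a tight morphism $f:\G\to\G'$. By
Lemma \ref{lem:component} we may assume that the roots are $A=V^*$ and
$A'=V'^*$, and that $f^*:A'\to A$ is onto. Let $N$ be its kernel and
$m=\dim N$. We identify $\ori(A')$ with $\ori(N)\otimes\ori(A)$. Define
three subsets of $\G'$:
\begin{gather*}
I'=\{G:\dim G\text{ is even}\},\qquad
I''=\{G:\dim f^*G\text{ is even}\},\\
J=\{G:\dim(N\cap G)\text{ is odd}\}.
\end{gather*}
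Then $I'$ is the symmetric difference of $I''$ and $J$. Define also two
families of $\G'$-forests,
\[
\Phi_1=\{F:\rt(F)\supset N\},\qquad \Phi_2=\{F:\rt(F)+N=A'\}.
\]
Their intersection $\Phi_0$ consists of the forests with root $A'$. Since
$f^*$ takes forests to forests, the rule $G\mapsto\sum_{f^*G'=G}G'$ defines
a homomorphism $r$ of exterior algebras. It gives a chain map
$r:W_A\to\Lambda_{\Phi_2}(I'')\otimes\ori(A)$.

\begin{defn}
Fix $n_\emptyset\in N$ which lies in no flat of $\G'$ except those
containing $N$. For each nonempty chain $c\subset J$, choose a generic
vector $n_c\in N\cap\min(c)$. For a forest $S=\{G_1,\dots,G_k\}\subset J$,
put
\[
n_S(t_1,\dots,t_k)=\sum_{c\subset S}n_c\prod_{G_i\in c}t_i ,
\]
summed over all chains in $S$, including the empty one. When $k=m$, set
\begin{equation}\label{eq:epsilon}
\epsilon(G_1,\dots,G_m)=\sum_{t\in\R^m,\ n_S(t)=0}
\sgn\det\Bigl(t_1\frac{\partial n_S}{\partial t_1},\dots,
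t_m\frac{\partial n_S}{\partial t_m}\Bigr)\in\ori(N).
\end{equation}
The \emph{Euler cocycle} is
$\epsilon=\sum_S\epsilon(G_1,\dots,G_m)\,G_m\cdots G_1$, with one term for
each forest $S\subset J$ having $m$ nodes.
\end{defn}

Lemma \ref{lem:euler} will show that the sums \eqref{eq:epsilon} are
finite, and that $\epsilon$ is a cocycle in
$\Lambda_{\Phi_1}(J)\otimes\ori(N)$. Since $J\cap I'$ and $I''\cap I'$
partition $I'$, we obtain a chain map
\begin{equation}\label{eq:E}
E_f:W_A\to W_{A'},\qquad E_f(z)=(\epsilon\cdot r(z))|_{I'}.
\end{equation}
It is zero if $m$ is odd, as one of the two complexes then vanishes.

\begin{rem}
Suppose that $m$ is even, and that $G_1,\dots,G_m$ are incomparable and
meet $N$ in lines. Write $n_\emptyset=\sum v_i$ with $v_i\in N\cap G_i$.
Then $n_S$ has a single zero, and
\begin{equation}\label{eq:maslov}
\epsilon(G_1,\dots,G_m)=\sgn\det(v_1,\dots,v_m).
\end{equation}
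For $m=2$ these are the only forests in $\Phi_1$ that occur, and
\eqref{eq:maslov} is the Maslov index of the lines through $v_1$,
$n_\emptyset$ and $v_2$.
\end{rem}

The $2$-torsion requires one more term. Let $M$ and $C$ be complexes of
free abelian groups of finite type. A linear map
$\Theta:H_*(M;\F_2)\to H_{*+1}(C;\F_2)$ is a class in
$H_1(\Hom(M,C);\F_2)$. Its integral Bockstein is a morphism
$b(\Theta):M\to C$ in $D(\Z)$. Explicitly, lift $\Theta$ to a map
$\tilde\Theta$ of graded groups which is a chain map modulo $2$, and take
$\frac12(\partial\tilde\Theta+\tilde\Theta\partial)$. This morphism is
killed by $2$, acts on integral homology by
$z\mapsto\tilde\beta(\Theta\bar z)$, and satisfies
\begin{equation}\label{eq:brules}
\psi\,b(\Theta)\,\chi=b(\bar\psi\Theta\bar\chi),\qquad
\chi\otimes b(\Theta)=b(\bar\chi\otimes\Theta).
\end{equation}

Let $\mathrm{SR}$ be the polynomial ring $\F_2[x_G:G\in\G']$ modulo the
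monomials not supported on forests. We regard a forest as a squarefree
monomial in $\mathrm{SR}$. Fix a total order on $\G'$. For $I\subset\G'$,
let $1_I$ be the indicator function, and call $G$ \emph{excessive} in the
monomial $x^a$ if $a_G>1_I(G)$. Define a linear operator on $\mathrm{SR}$
by
\[
\theta_I(x^a)=
\begin{cases}
x^a/x_G&\text{if $G$ is the first excessive element and $a_G+1_I(G)$ is
even,}\\
0&\text{if there is no such $G$.}
\end{cases}
\]
It preserves the supports of monomials.

For a forest $F$, call a basis of $N$ \emph{adapted} if it contains a basis
of $N\cap G$ for each $G\in F$. Let $w\in\mathrm{SR}$ be the element whose
restriction to the variables of any forest $F$ is
\begin{equation}\label{eq:w}
\prod_b\ \sum_{G\in F,\ b\in G}x_G,
\end{equation}
where $b$ runs over an adapted basis. If $x^a$ has support in $\Phi_0$,
divide it by the product of the $x_G$ over the components $G$ of $A'$, take
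the Poincar\'e dual of the quotient on $\oY_{\G'}$, and project to the
summand $[A']$. Call the result $\gamma(x^a)$. We set
\begin{equation}\label{eq:Theta}
\Theta_f(z)=\gamma\bigl(\theta_J(w)\,r(z)
+\theta_{I'}(\bar\epsilon\,r(z))\bigr)
\qquad(z\in W_A\otimes\F_2),
\end{equation}
with the products taken in $\mathrm{SR}$. If $N=0$, then $E_f$ is the
identity and $\Theta_f=0$.

\begin{thm}\label{thm:main}
Let $\G$ be a real building set and $A$ a flat.
\begin{enumerate}
\item[(1)] In $D(\Z)$, the map $\mu:M_A\to C[A]$ is the inclusion of a
direct summand, whose complement is a sum of shifts of $\Z/2$. A morphism
out of $C[A]$ is determined by its composite with $\mu$ and its effect on
mod $2$ homology.
\item[(2)] For a tight morphism $f$ as above, the component
$\phi:C[A]\to C[A']$ of $\phi_f$ satisfies
\[
\phi\circ\mu=\mu\circ E_f+b(\Theta_f).
\]
\item[(3)] Every component $\phi$ of every operad map is determined by its
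known action modulo $2$ and an identity $\phi\mu=\mu E+b(\Theta)$. The pair
$(E,\Theta)$ is assembled along Lemma \ref{lem:reduce} from the pairs
$(E_\iota,0)$, $(E_B,0)$ and $(E_f,\Theta_f)$. Here $\psi\phi$ is assigned
$(E_\psi E_\phi,\ \Theta_\psi\bar E_\phi+\bar\psi\Theta_\phi)$, and
$1\otimes\phi$ is assigned
$(1\otimes E_\phi,\ \bar\mu\otimes\Theta_\phi)$. Under the isomorphism
$2\mu:H_*(W_A)\to2H_*(\oY_\G;\Z)[A]$, the map $\phi$ acts as $E$.
\end{enumerate}
\end{thm}

Part (1) is essentially contained in \cite{R} and \cite{LP}; the new
content is in (2) and (3).

Apply the theorem to the component $C[A+B]\to C[A]\otimes C[B]$ of the
diagonal, and let $(E,\Theta)$ be the resulting pair. The middle arrow of
Lemma \ref{lem:tight} then has $N\cong A\cap B$. As the diagonal is now
known in $D(\Z)$, so is the cohomology ring with coefficients in any
commutative ring. Over $\Z$ it takes the following form. We write $\vee$
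for duals, and $\partial$ for the differential of $W_A^\vee$.

\begin{cor}\label{cor:ring}
The group $H^*(\oY_\G;\Z)[A]$ consists of the pairs $(a,x)$, where
$a\in\ker\partial/2\im\partial$ in $W_A^\vee$ and
$x\in H^*(\oY_\G;\F_2)[A]$, such that $\beta x=0$ and
$\bar a=\bar\mu^\vee x$. The product of elements of the summands $A$ and
$B$ lies in the summand $A+B$, and is
\[
(a,x)\cdot(a',x')=\bigl(E^\vee(a\otimes a')+\partial k,\ xx'\bigr),
\]
where $k$ is any integral lift of $\Theta^\vee(x\otimes x')$.
\end{cor}

\begin{proof}
The integral cohomology of a sum of shifts of $\Z/2$ maps isomorphically to
the kernel of $\beta$. So part (1) shows that
$y\mapsto(\mu^\vee y,\bar y)$ is a bijection onto the stated set of pairs.
The product is the transpose of the identity in part (3), since the
differential of $M_A^\vee$ is $2\partial$.
\end{proof}

For a morphism $f$, the formula of \cite{R} agrees with our $E$ on the
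components where $f^*$ is injective on $A'$, and is zero on the others. It
is therefore correct modulo $2$-torsion exactly when $E$ vanishes on
homology for those other components.

\begin{cor}\label{cor:valid}
Suppose that $\G$ is closed under sums, or is the minimal building set of a
finite Coxeter arrangement. Then the cup product of classes in the summands
$A$ and $B$ is killed by $2$ whenever $A\cap B\ne0$.
\end{cor}

\begin{proof}
In the first case, every nonzero flat of $\G_2$ belongs to $\G_2$. A
nonempty forest $S\subset J$ then contains its root. If $S\in\Phi_1$, this
forces $m$ to be odd. Hence $E_f=0$ whenever $m>0$. In the second case the
relevant poset is Cohen-Macaulay \cite{HR}, so that $2H^*[A]$ is
concentrated in degree $\frac12\dim A$. The product has degree
$\frac12(\dim A+\dim B)>\frac12\dim(A+B)$.
\end{proof}

\section{Blow-ups and homology}\label{sec:blowup}

Let $G$ be a minimal element of $\G$, and put $\G^-=\G\setminus\{G\}$. This
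is a building set, and $Y_\G$ is the blow-up of $Y_{\G^-}$ along
$Y_{\G/G}$, with exceptional divisor $\P_G\times Y_{\G/G}$ \cite{DCP}. All
of these spaces map compatibly to $V$. For an open set $O\subset V$, denote
preimages of $O$ by a superscript. Since $C[G]$ is the reduced chain
complex of $\P_G$, there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H_*\bigl(C[G]\otimes C_*(Y^O_{\G/G})\bigr)\to H_*(Y^O_\G)\to
H_*(Y^O_{\G^-})\to\cdots,
\end{equation}
natural in $O$. For $O=V$ we use two facts from
\cite[Corollaries 4.4 and 4.5]{R}. First, the sequence is a direct sum of
sequences indexed by the flats $A$ of $\G$, with terms the homology of
$C[G]\otimes C_{\G/G}[A/G]$, $C_\G[A]$ and $C_{\G^-}[A]$. The first term is
absent if $G\not\subset A$. Second, the connecting maps vanish modulo $2$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We claim that $\bar\mu$ is injective and induces an isomorphism on
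$\beta$-homology; compare \cite[Lemma 6.4]{R}. Assume that $A=\rt(\G)$, and
use induction on $|\G|$, the empty case being trivial. The forests
containing $G$ give an exact sequence
\[
0\to W_G\otimes W_{A/G}(\G/G)\to W_A(\G)\to W_A(\G^-)\to0 .
\]
By Proposition \ref{prop:rains}, its reduction modulo $2$ maps to the short
exact sequence of mod $2$ homology obtained from \eqref{eq:les}. The claim
is clear for $W_G\otimes\F_2\to\tilde H_*(\P_G;\F_2)$. It follows for the
outer terms by induction and the K\"unneth formula, and for the middle term
by the five lemma.

Let $Q$ be the cone of $\mu$. By Proposition \ref{prop:rains}, its homology
is a finite $2$-group. By the claim, its $\beta$-homology is zero. So $Q$
is a sum of shifts of $\Z/2$. A morphism from $(\Z/2)[k]$ to a complex $C$
is the same as an element of $H_{k+1}(C;\F_2)$, so any morphism out of $Q$
is determined by its effect on mod $2$ homology. The connecting morphism
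$Q\to M_A[1]$ has zero effect, because $\bar\mu$ is injective. It therefore
vanishes, and $C[A]\cong M_A\oplus Q$.
\end{proof}

The second consequence of \eqref{eq:les} allows us to ignore cycles lying
over a half-space.

\begin{prop}\label{prop:half}
Let $n\in V^*$ and $O=\{n<0\}$. For any flat $A$ containing $n$, the
projection $C_*(Y_\G)\to C[A]$ factors through $C_*(Y_\G,Y^O_\G)$.
\end{prop}

\begin{proof}
We first show that the composite
\[
C_*(Y^O_\G)\to C_*(Y_\G)\to\bigoplus_{B\not\ni n}C[B]
\]
is an isomorphism. If $\G$ is empty, then $O$ is contractible for $n\ne0$
and empty for $n=0$, as required. In general, map the sequence
\eqref{eq:les} for $O$ to the one for $V$, and project onto the sequences
indexed by the flats not containing $n$. For $B\supset G$ we have $n\in B$
if and only if the restriction of $n$ to $G^\perp$ lies in $B/G$. So
induction and the five lemma apply.

If $n\notin B$, we can choose a generic point of $B^\perp$ inside $O$. The
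fibre of $p$ over it is $\oY_{\G|_B}$, and its inclusion represents $s_B$.
Thus the inclusion of $\bigoplus_{B\not\ni n}C[B]$ in $C_*(Y_\G)$ lifts to
$C_*(Y^O_\G)$, and the lift is inverse to the isomorphism above. It follows
that $C_*(Y^O_\G)\to C[A]$ is zero.
\end{proof}

\section{A cell structure for the universal space}\label{sec:cells}

In the product $(\RP^\infty)^\G$, let $D_G$ be the locus where the first
homogeneous coordinate $z_0$ of the $G$-th factor vanishes. Let $X$ be the
open set of points for which the $D_G$ passing through the point are
indexed by a forest. This is a model for the Davis-Januszkiewicz space.
Only finitely many degrees will matter, so the reader may replace
$\RP^\infty$ by a projective space of large finite dimension.

For each $G$, extend the canonical section of $\cO(D_G)$ on $Y_\G$ to a
finite generating set of sections. This gives a map
\[
c:Y_\G\to X,
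\]
transverse to all the $D_F$, with $c^{-1}(D_G)=D_G$. For a family $\Phi$
closed under enlargement, put $D_\Phi=\bigcup_{F\in\Phi}D_F$, and write
$R\Gamma_\Phi$ for cochains with support in $D_\Phi$.

Let $j$ be the inclusion of the complement of $D_G$. Consider the complex
of sheaves
\[
\cK_G=[\,j_*\Z\to\Z_{D_G}\,]
\]
in degrees $0$ and $1$, whose differential adds the values on the two sides
of $D_G$. It resolves a rank one local system $o_G$, whose sections change
sign across $D_G$. For $I\subset\G$, the complex
$\cK_I=\bigotimes_{G\in I}\cK_G$ resolves $o_I=\bigotimes_{G\in I}o_G$.
These local systems are trivialized off the divisors, and $o_I\otimes o_J$
is the one attached to the symmetric difference of $I$ and $J$. The
constant function $1$ on $D_F$ is a global section of $\cK_I$ for each
forest $F\subset I$. In this way we obtain a morphism
\[
\nu_I:(\Lambda_\Phi(I),2d)\to R\Gamma_\Phi(X;o_I).
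\]

\begin{lem}\label{lem:PD}
Let $A=\rt(\G)=V^*$, let $I$ be the set of even-dimensional elements, and
let $\Phi$ be the family of forests with root $A$. Then Poincar\'e duality
on $Y_\G$ takes $c^*\nu_I$ to $\mu$.
\end{lem}

\begin{proof}
By \eqref{eq:coords}, an orientation of $V$ identifies $o_I$ with the
orientation sheaf of $Y_\G$. A local section of the term of $c^{-1}\cK_I$
indexed by $F$ assigns an integer to each local orthant of $D_F$. Send it
to the corresponding sum of orthants, with their iterated boundary
orientations. This is a map of resolutions from $c^{-1}\cK_I$ to the
complex of subanalytic chains, which computes Poincar\'e duality
\cite[\S9.2]{KS}. It takes the constant section on $D_F$ to $\mu(F)$.
\end{proof}

With these conventions, for even $k$ the section $G_k\cdots G_1$ represents
$D_F$ co-oriented by $du_{G_1}\wedge\dots\wedge du_{G_k}$.

In each factor of $(\RP^\infty)^\G$, take the line $\RP^1$ with affine
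coordinate $t=z_1/z_0$. Its base point is $t=0$, and it meets the divisor
at $t=\infty$. For a forest $F$, the product of these lines over the nodes
of $F$ is a torus $T^F\subset X$. Let $T_I$ be the union of the $T^F$ with
$F\subset I$. It is a CW complex with one cell for each such forest. The
complement of $D_\Phi$ in $T_I$ retracts onto the union of the tori with
$F\notin\Phi$. Hence $R\Gamma_\Phi(T_I;o_I)$ is the relative cellular
cochain complex $(\Lambda_\Phi(I),2d)$. Restriction to $T_I$ thus defines a
morphism $\tau_I$ in the direction opposite to $\nu_I$.

\begin{lem}\label{lem:cells}
The mod $2$ cohomology of $X$ with support in $D_\Phi$ is the ideal of
$\mathrm{SR}$ spanned by the monomials with support in $\Phi$. In $D(\Z)$
we have
\[
\tau_I\nu_I=1,\qquad \nu_I\tau_I+b(\theta_I)=1 .
\]
\end{lem}

\begin{proof}
Stratify $\RP^\infty$ by the number of initial coordinates that vanish. The
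product strata are contractible, and are indexed by monomials $x^a$, the
codimension being the degree. Both $X$ and $D_\Phi$ are unions of strata.
Filtering by codimension, we find that $R\Gamma_\Phi(X;o_I)$ is computed by
the free abelian group on the monomials with support in $\Phi$. The
differential is induced from the tensor product of the usual cochain
complexes of $\RP^\infty$:
\[
x_G^i\mapsto
\begin{cases}\pm2x_G^{i+1}&\text{if $i+1_I(G)$ is odd,}\\
0&\text{otherwise.}\end{cases}
\]
It vanishes modulo $2$, and the first claim follows.

The differential preserves the set of excessive elements of a monomial, so
the complex splits according to that set. The complex $\cK_G$ maps to the
first two steps of the codimension filtration. Thus $\nu_I$ is the
inclusion of the summand with no excessive element. The torus $T^F$ meets
the stratum of $\prod_{G\in F}x_G$ transversely in one point, and it meets
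only the strata indexed by subsets of $F$. Thus $\tau_I$ is the projection
onto the same summand.

On any other summand, let $G$ be the first excessive element. Half of the
$G$-th partial differential matches the monomials in pairs with the same
support. Inverting this matching gives an integral lift $\tilde\theta$ of
$\theta_I$. Since it preserves supports, it anticommutes with the other
partial differentials. So half of its anticommutator with the full
differential is the identity on this summand.
\end{proof}

The next lemma is a form of the product formula of \cite{CP}.

\begin{lem}\label{lem:product}
Let $I'$ be the symmetric difference of $J$ and $I''$. Then the morphism
\[
\tau_{I'}\circ(\nu_J\cup\nu_{I''}):
\Lambda_{\Phi_1}(J)\otimes\Lambda_{\Phi_2}(I'')\to
\Lambda_{\Phi_1\cap\Phi_2}(I')
\]
is represented by $y\otimes z\mapsto(yz)|_{I'}$.
\end{lem}

\begin{proof}
The divisors $D_G$ with $G\notin I'$ miss $T_{I'}$. So $\cK_J$ and
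$\cK_{I''}$ restrict there to $\cK_{J\cap I'}$ and $\cK_{I''\cap I'}$. The
two index sets partition $I'$, and the tensor product of these complexes is
$\cK_{I'}$. The product of constant sections is the stated one.
\end{proof}

\section{The excess bundle}\label{sec:excess}

We return to a tight morphism $f:\G\to\G'$ and the notation of Section
\ref{sec:forests}. From now on $X$ and $c$ refer to $\G'$, and we write
$Y=Y_\G$ and $Y'=Y_{\G'}$.

We extend the trivial bundle with fibre $N$, defined off the divisors, to a
vector bundle $\cE$ on $X$. Near a point lying on exactly the $D_G$ with
$G\in F$, take local equations $u_G$ and an adapted basis of $N$. We
declare the sections
\begin{equation}\label{eq:frame}
b\Big/\prod_{G\in F,\ b\in G}u_G
\end{equation}
to be a frame, as $b$ runs over the basis. If $b$ occurs in the expansion
of an element $b'$ of another adapted basis, then every node containing
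$b'$ contains $b$. So the transition matrices are regular in both
directions, and $\cE$ is well defined.

The orientation sheaf of $\cE$ is $o_J\otimes\ori(N)$. Over
$(\RP^\infty)^F$, the bundle is the sum of the line bundles
$\cO(\sum_{G\ni b}D_G)$. Its top Stiefel-Whitney class is therefore the
element $w$ of \eqref{eq:w}.

Every vector of $N$ is a section of $\cE$. If $F\notin\Phi_1$, then
$n_\emptyset\notin\rt(F)$. In that case the expansion of $n_\emptyset$
involves a basis vector lying in no node, and so the section $n_\emptyset$
does not vanish off $D_{\Phi_1}$. Pulling back the Thom class by this
section, we obtain a localized Euler class
\[
e\in H^m_{D_{\Phi_1}}(X;o_J)\otimes\ori(N),\qquad \bar e=w .
\]

\begin{lem}\label{lem:euler}
For generic $n_c$ the sums \eqref{eq:epsilon} are finite, and $\epsilon$ is
a cocycle in $\Lambda_{\Phi_1}(J)\otimes\ori(N)$. It represents
$\tau_J(e)$, up to a sign if $m$ is odd.
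\end{lem}

\begin{proof}
On the torus $T^S$ we may take $u_G=1/t_G$ near $t_G=\infty$. By
\eqref{eq:frame}, each term of $n_S$ is a regular section of $\cE$ on
$T^S$. Setting $t_G=0$ turns $n_S$ into $n_{S\setminus\{G\}}$, so these
sections glue to a section over $T_J$.

Suppose that $S\notin\Phi_1$. On $T^S$ the bundle $\cE$ maps onto the
trivial bundle with fibre $N/(N\cap\rt(S))$, and $n_S$ maps to the nonzero
class of $n_\emptyset$. This remains true as the $n_c$ with $c\ne\emptyset$
are scaled to zero. So on these tori our section is homotopic to
$n_\emptyset$ through nowhere vanishing sections.

Suppose that $S\in\Phi_1$. By \eqref{eq:split}, each vector $b$ of an
adapted basis lies in some node. The nodes containing $b$ form a nonempty
chain, and $b\prod_{G\ni b}t_G$ is an admissible term of $n_S$. These terms
form a frame on the open cell, where all $t_G\ne0$. By Sard's theorem, for
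generic $n_c$ the section is transverse to zero on the open cell and on its
intersections with the divisors. It therefore has no zeros on the
$(m-1)$-skeleton of $T_J$. On each $m$-cell it has finitely many
nondegenerate zeros, all with finite coordinates.

The signed count of these zeros is the relative obstruction cocycle, and it
represents $\tau_J(e)$. In the trivialization of $o_J$ off the divisors,
the cell is oriented on each orthant by
$d\log|u_1|\wedge\dots\wedge d\log|u_m|$. Since $u_i=1/t_i$, a zero
contributes $(-1)^m$ times the sign in \eqref{eq:epsilon}. Finally,
$2d\epsilon=0$ implies $d\epsilon=0$.
\end{proof}

We write $\cE$ also for its pullback to $Y'$. By \eqref{eq:coords}, the
rule $n\mapsto n\circ p$ defines a section $\sigma$ of the dual bundle
$\cE^*$. For $H\in\G$, let $H^+$ be the largest flat of $\G'$ with
$f^*H^+\subset H$. By tightness, $f^*H^+=H$ and $H^+\in\G'$.

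\begin{prop}\label{prop:zero}
The section $\sigma$ is transverse to zero, and $\phi_f$ identifies $Y$
with its zero locus. This locus is transverse to all the $D_F$. The divisor
$D_{H^+}$ restricts to $D_H$, and the other divisors of $Y'$ miss $Y$.
\end{prop}

\begin{proof}
Let $y\in Y'$ lie on exactly the divisors of the forest $F$. There is a
basis of $V'^*$ containing a basis of $N$ and a basis of each node. To find
it, work upwards through $F\cup\{V'^*\}$. Let $B$ be the sum of the nodes
strictly below $G$. By \eqref{eq:split}, the vectors already chosen in $B$
contain a basis of $N\cap B$. Extend the latter to a basis of $N\cap G$.
The vectors chosen in $G$ now form a basis of $B+(N\cap G)$, which we
extend to a basis of $G$.

In the frame \eqref{eq:frame}, the components of $\sigma$ are the functions
$u_b$ of \eqref{eq:coords} with $b\in N$. If one of these $b$ is marked,
then $\sigma(y)\ne0$. Otherwise the components are among the local
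coordinates, and are distinct from the $u_G$. This proves both
transversality statements. The zero locus is consequently the closure of
its part off the divisors, which is $V\setminus\bigcup_{H\in\G}H^\perp$.
Since $\G=f^*\G'$, the map $\phi_f$ is a closed embedding, and its image is
this closure.

For $G\in\G'$, pull back the ideal generated by $G$. We get
\[
\sum_{G'\supset G}\phi_f^*D_{G'}=\sum_{H\supset f^*G}D_H
=\sum_{H:\ H^+\supset G}D_H .
\]
The last claim follows by downward induction on $G$.
\end{proof}

\section{Operadicity}\label{sec:operadic}

We now prove part (2) of Theorem \ref{thm:main}. Fix orientations of $A$
and $N$, and suppress degree shifts. Put
\[
\alpha=\nu_{I''}\circ r:M_A\to R\Gamma_{\Phi_2}(X;o_{I''}).
\]
In $Y'$ the set $D_{\Phi_0}$ is the compact manifold $\oY_{\G'}$. We write
$\PD$ for the duality map from cochains on $Y'$ with this support, and with
coefficients in the orientation sheaf $o_{I'}$, to $C_*(Y')$.

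By Proposition \ref{prop:zero}, the section $r(z)$ of $c^{-1}\cK_{I''}$
restricts on $Y$ to the section defined by $z$. By Lemma \ref{lem:PD}, the
restriction of $c^*\alpha$ to $Y$ is therefore Poincar\'e dual to $\mu$.
Let $e(\sigma)$ be the Euler class localized by $\sigma$; it is the Thom
class of $Y$ in $Y'$. If $y\in Y\cap D_{\Phi_2}$, then $p(y)$ is
annihilated by $N$ and by a flat which together with $N$ spans $A'$. Thus
$p(y)=0$, and so
\begin{equation}\label{eq:compact}
Y\cap D_{\Phi_2}\subset\oY_{\G'}.
\end{equation}
The projection formula now gives
\begin{equation}\label{eq:step1}
\phi_f\circ\mu=\PD\bigl(e(\sigma)\cup c^*\alpha\bigr).
\end{equation}
The identifications of orientation sheaves used here agree with those of
Section \ref{sec:cells}. It suffices to check this off the divisors, where
$\sigma$ is the linear map $V'\to N^*$.

We next replace $\sigma$ by $n_\emptyset$. Choose a metric on $\cE$, so
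that both are sections of the same bundle. Their inner product is the
function $n_\emptyset\circ p$. Let $Y^+\subset Y'$ be the closed set where
this function is nonnegative; it contains $\oY_{\G'}$. Consider a point of
$Y^+\cap D_{\Phi_2}$ outside $\oY_{\G'}$. There $\sigma\ne0$ by
\eqref{eq:compact}. Also $n_\emptyset\ne0$, since
$D_{\Phi_1}\cap D_{\Phi_2}=\oY_{\G'}$. As their inner product is
nonnegative, no convex combination of the two sections vanishes at the
point.

It follows that on $Y^+\times[0,1]$, the product of $c^*\alpha$ with the
Euler class localized by $(1-s)\sigma+s\,n_\emptyset$ is supported on
$\oY_{\G'}\times[0,1]$. Restricting to the two ends, we see that
$e(\sigma)\cup c^*\alpha$ and $c^*(e\cup\alpha)$ define the same morphism
from $M_A$ to
\[
R\Gamma_c(Y^+;o_{I'})\cong C_*(Y',\,Y'\setminus Y^+).
\]
By Proposition \ref{prop:half}, the projection $\pr$ onto $C[A']$ factors
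through this complex. With \eqref{eq:step1} and Lemma \ref{lem:component},
we obtain
\begin{equation}\label{eq:step2}
\phi\circ\mu=\pr\circ\PD\circ c^*\circ(e\cup\alpha).
\end{equation}

The rest of the calculation takes place on $X$. Lemmas \ref{lem:cells} and
\ref{lem:euler} give
\[
e=\nu_J(\epsilon)+\tilde\beta(\theta_J(w)).
\]
(For odd $m$ we change the sign of $\epsilon$ if necessary, which affects
neither $E_f$ nor $\Theta_f$.) Modulo $2$, the cup product is
multiplication in $\mathrm{SR}$. So by \eqref{eq:brules},
\[
e\cup\alpha=\nu_J(\epsilon)\cup\alpha
+b\bigl(z\mapsto\theta_J(w)\,r(z)\bigr).
\]
Apply the identity $1=\nu_{I'}\tau_{I'}+b(\theta_{I'})$ to the first term.
By Lemma \ref{lem:product},
\[
\nu_J(\epsilon)\cup\alpha=\nu_{I'}\circ E_f
+b\bigl(z\mapsto\theta_{I'}(\bar\epsilon\,r(z))\bigr).
\]
Finally, $\pr\circ\PD\circ c^*\circ\nu_{I'}=\mu$ by Lemma \ref{lem:PD}. The
Thom class of $\oY_{\G'}$ is the product of the $x_G$ over the components
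of $A'$, so the mod $2$ reduction of $\pr\circ\PD\circ c^*$ is $\gamma$.
Substitution in \eqref{eq:step2} yields $\phi\mu=\mu E_f+b(\Theta_f)$,
which is part (2).

For part (3), the elementary maps of Lemma \ref{lem:reduce} satisfy the
stated identities by part (2) and Proposition \ref{prop:rains}. The rules
for composites and tensor products follow from \eqref{eq:brules}. By part
(1), the resulting identity and the action modulo $2$ determine the map.
Part (1) also shows that $z\mapsto2\mu(z)$ is an isomorphism from
$H_*(W_A)$ onto $2H_*(C[A])$. Since $2b(\Theta)=0$, the map $\phi$ acts on
this group as $E$. This completes the proof of Theorem \ref{thm:main}.

\section{Two counterexamples}\label{sec:examples}

We first show that the Euler cocycle contributes to an operad map.

\begin{eg}\label{eg:map}
Let $N=\R^2$, let $v_i=(s_i,1)$ for four distinct numbers $s_i$, and put
\[
A'=V'^*=N\oplus\langle y_1,y_2,y_3,y_4\rangle,\qquad
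G_i=\langle v_i,y_i\rangle .
\]
Let $\G'$ consist of the four planes $G_i$, the four $5$-dimensional spaces
$G_i+G_j+G_k$, and $A'$. Let $f$ be the inclusion of $V=N^\perp$, and
$\G=f^*\G'$. This is a tight morphism. The model $\oY_\G$ is $\RP^3$ blown
up at four points, and is orientable.

The complex $W_A$ is spanned by the single forest $\{A\}$. The complex
$W_{A'}$ is the augmented cochain complex of the complete graph on the
$G_i$. With $n_\emptyset=(1,0)$, formula \eqref{eq:maslov} gives
\[
\epsilon(G_i,G_j)=\sgn(s_j-s_i).
\]
The sum of this cocycle around any triangle is $\pm1$. Hence
$(\phi_f)_*[\oY_\G]$ has infinite order in $H_3(\oY_{\G'};\Z)$, whereas the
formula of \cite{R} makes it $2$-torsion. Moreover, its component in $[A']$
determines the cyclic order of the four lines $\langle v_i\rangle$. That
order is not determined by the lattice of flats and its dimension function.

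The nonvanishing can be checked without Theorem \ref{thm:main}. Write
$h=h_{A'}$ and $h_i=h_{G_i}$. The relations \eqref{eq:relations} give
$h_i^2=0$ and $h^2(h_i+h)(h_j+h)=0$ for $i\ne j$. It follows that
\[
x=(h_1h_2+h_2h_3+h_3h_1)h+h^3
\]
satisfies $\beta x=0$. On $\oY_\G$ the $h_i$ vanish, and $x$ restricts to
the class $h^3$ of a point. So the reduction of $(\phi_f)_*[\oY_\G]$ is not
a Bockstein, and the class is not killed by $2$.
\end{eg}

\begin{rem}
The argument in \cite[\S7]{R} factors $f$ through $\G'/H$, for a line
$H\subset\ker f^*$, and then appeals to parity. In this example no such
factorization exists. For every $H$, some sum $G_i+G_j$ becomes
indecomposable modulo $H$, while its image in $V^*$ is not in $\G$.
\end{rem}

The same phenomenon occurs for the diagonal.

\begin{prop}\label{prop:ring}
There is a building set $\G$ on $\R^{18}$, with flats $A$ and $B$ meeting
in a plane, for which the product
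\[
H^7(\oY_\G;\Q)[A]\otimes H^7(\oY_\G;\Q)[B]\to H^{14}(\oY_\G;\Q)
\]
is nonzero. The graded ring $H^*(\oY_\G;\Q)$ is not isomorphic to the
rationalization of the ring described in \cite{R}.
\end{prop}

\begin{proof}
Let $U_1,U_2$ be distinct planes in $\R^3$, and let $p_1,p_2,p_3\in\R^2$ be
pairwise independent. Take six further planes $Z_i,Z'_i$, and put
\begin{gather*}
V^*=(\R^3\otimes\R^2)\oplus\bigoplus_{i=1}^3(Z_i\oplus Z_i'),\\
G_i=(U_1\otimes p_i)\oplus Z_i,\qquad L_i=(U_2\otimes p_i)\oplus Z_i'.
\end{gather*}
For $a,b\subset\{1,2,3\}$, write
$(a|b)=\sum_{i\in a}G_i+\sum_{j\in b}L_j$. These spaces are distinct. Let
$\G$ consist of those for which $a\cup b$ has one or three elements. When
$a\cup b$ has two elements, $(a|b)$ is a direct sum with one summand for
each index, so $\G$ is a building set. Put $A=(123|\emptyset)$ and
$B=(\emptyset|123)$. They have dimension $10$, and meet in the plane
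$N=(U_1\cap U_2)\otimes\R^2$.

If $P_a$ denotes the span of the $p_i$ with $i\in a$, then
$(a|\emptyset)\cap(\emptyset|b)=(U_1\cap U_2)\otimes(P_a\cap P_b)$. So
$(a|b)$ has odd dimension exactly when $P_a\cap P_b$ is a line. Apart from
$V^*$, the even-dimensional elements of $\G$ are thus of two kinds. The
\emph{lower} ones are the $G_i$, the $L_j$, $A$ and $B$. The \emph{upper}
ones are the twelve proper subspaces $(a|b)\in\G$ with $|a|,|b|\ge2$. Under
inclusion these form a $12$-gon $\Gamma$.

Let $\Sigma$ be the simplicial complex of even forests not containing
$V^*$. Incomparable nodes of a forest must involve one index each, and
there can be at most two of them. So a simplex of $\Sigma$ consists of a
subset of $\{G_i,G_j,A\}$, $\{L_i,L_j,B\}$ or $\{G_i,L_j\}$, with $i\ne j$,
together with a chain of upper vertices containing its members.

The complex $W_A^\vee$ is the augmented chain complex of the boundary of a
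triangle, and likewise for $B$. The fundamental cycles give classes $x$ and
$y$ in degree $10-3=7$. We compute $xy$ modulo $2$-torsion, as a $2$-cycle
on $\Sigma$. Apply Lemma \ref{lem:tight} to the diagonal
$\G\to\G|_A\oplus\G|_B$. Then $\G_1=\G$, and $\G_2$ consists of the same
symbols $(a|b)$, now read as subspaces of $A\oplus B$. All of these have
even dimension. The lattice of flats is Boolean of rank $6$, so the forests
of $\G_2$ below its root triangulate a $4$-sphere. The subdivision
$E_\iota^\vee(x\otimes y)$ is the fundamental cycle of this sphere.

The forests in $\Phi_1$ with two nodes, both in $J$, are the three pairs
$\{(i|i),(j|j)\}$. On each of them $\epsilon=\pm1$, by \eqref{eq:maslov}.
The link of such a pair in the $4$-sphere is the octahedron
\[
\{G_i,L_i\}*\{G_j,L_j\}*\{(123|ij),(ij|123)\}.
\]
Let $z_{ij}$ be its fundamental cycle in $\Sigma$. The transpose of
\eqref{eq:E} shows that $xy$ is represented by
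$\pm z_{12}\pm z_{13}\pm z_{23}$.

It remains to detect this cycle. Choose an integral $1$-cocycle $\eta$ on
$\Gamma$ with total $1$. For $i\ne j$, the upper vertices containing
$G_i+L_j$ span an arc $\Gamma_{ij}$. The arcs $\Gamma_{ij}$ and
$\Gamma_{ji}$ are the two halves of $\Gamma$ with endpoints $(123|ij)$ and
$(ij|123)$. Choose a primitive $\psi_{ij}$ of $\eta$ on $\Gamma_{ij}$.
Define a $2$-cochain $\kappa$ on $\Sigma$ by
\[
\kappa(G_i,L_j,q)=\psi_{ij}(q),\qquad
\kappa(g,q,q')=\eta(q,q')\quad\text{for }g\in\{G_1,G_2,G_3,A\},
\]
where $q,q'$ are upper vertices, and let $\kappa$ vanish on all other
triangles. On a simplex $(G_i,L_j,q,q')$, its coboundary is
$-\eta(q,q')+\psi_{ij}(q')-\psi_{ij}(q)=0$. On $(g,g',q,q')$, with
$g,g'\in\{G_1,G_2,G_3,A\}$, two values of $\eta$ cancel. On every other
$3$-simplex all the terms vanish. So $\kappa$ is a cocycle. Its value on
$z_{ij}$ is, up to sign, the difference between the increments of
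$\psi_{ij}$ and $\psi_{ji}$ from $(ij|123)$ to $(123|ij)$, which is $\pm1$.
Hence $\kappa(xy)$ is odd, and $xy$ has infinite order.

Finally, the nonzero flats with even-dimensional components have dimension
$4$, $8$, $10$ or at least $14$. The first two kinds contribute only in
degrees $3$ and $6$. The last kind contributes only in degrees at least
$9$, because an even forest has at most five nodes. So $H^7(\oY_\G;\Q)$ is
spanned by $x$ and $y$. In the ring of \cite{R}, all products of these two
classes vanish.
\end{proof}

\begin{rem}
Adjoining generic lines, as in the discussion after \cite[Lemma 2.2]{R},
changes neither the model nor its even forests. Proposition \ref{prop:ring}
therefore also holds for the minimal building set of a hyperplane
arrangement.
\end{rem}

\section{Further directions}\label{sec:further}

Theorem \ref{thm:main} determines the product on cochains up to homotopy.
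It says nothing about the higher homotopies, and so does not determine
Massey products. These do occur, since $\overline{M_{0,n}}(\R)$ is not
formal for $n\ge6$ \cite{EHKR,KW}. It would be interesting to know whether
they too can be expressed through the excess bundles on the
Davis-Januszkiewicz space.

For $m\ge4$, we have given the Euler cocycle in closed form only on the
forests covered by \eqref{eq:maslov}. On the others it is the signed count
\eqref{eq:epsilon} of the real roots of a multi-affine system. A formula in
terms of signs of determinants alone would be a natural first step towards
the extension to oriented matroids proposed in \cite[\S8]{R}.

Finally, we have treated only building sets of real subspaces. For a
building set which is merely stable under complex conjugation, one would
expect to add factors $\mathbb{CP}^\infty$ to the universal space. We have
not carried this out.

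\end{document}
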